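# On the Invariant Homology of Free Actions on Products of Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an elementary abelian $p$-group $E$ of rank $r$ act freely on $X\simeq (S^n)^k$. Adem and Benson showed that $r\le \dim H_n(X;\mathbb F_p)^E$ when $E$ permutes the spheres, and so always when $p=2$ and $n\ne 1,3,7$. We show that for $p=2$ the inequality fails in each of the three remaining dimensions. For $n=1$ it fails at every prime, and its right-hand side can equal one for every sufficiently large $r$.

## 0. INTRODUCTION

Let $E=(C_p)^r$ act freely on a finite-dimensional CW-complex $X$ homotopy equivalent to $(S^n)^k$, and put
$$s(X)=\dim_{\mathbb F_p}H_n(X;\mathbb F_p)^E .$$
Carlsson [5] and Browder [4] proved that $r\le k$ when the action on homology is trivial. Adem and Browder [3] removed this assumption, except when $p=2$ and $n=1$, $3$ or $7$. Yalçın [11] dealt with $n=1$. The cases $n=3,7$ are covered by VandeBogert's recent proof of Carlsson's conjecture at the prime two [10].

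One expects that spheres which are moved by $E$ should count for less than spheres which are not. For odd $p$ there is the bound
$$r\le s(X)+\frac{k-s(X)}{p-2} \tag{1}$$
of [3]. Adem and Benson [2] obtained the sharper inequality
$$r\le s(X) \tag{2}$$
whenever $E$ permutes the basis of $H_n(X;\mathbb F_p)$ given by the $k$ spheres. By Adams' theorem on the Hopf invariant [1], this hypothesis is automatic if $p=2$ and $n\neq 1,3,7$. Their work left open whether (2) holds for all free actions, and in particular whether these three dimensions are real exceptions. The results on $r\le k$ do not decide this, and we know of no earlier action that violates (2).

We show that (2) is false in general, and we determine exactly when it holds at the prime two.

Section 1 contains three elementary lemmas. In Section 2 we write down, for $n=1$, $3$ and $7$, a smooth free action of $(C_2)^4$ on $(S^n)^6$ with $s=2$. Thus for $p=2$, inequality (2) is valid for all free actions if and only if $n\ne 1,3,7$ (Corollary 2.3). In Section 3 we use quotients of wreath product actions to show that for $n=1$ and $3$ the rank is not bounded by any function of $s$: every $r\ge 3$ occurs with $s=2$.

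Sections 4 and 5 concern tori, and apply to every prime. In Section 4 we construct, for each $r\ge 3p+2$, a free action with $s=1$, which is the least possible value. The dimension of the torus is linear in $r$, so the second term of (1) cannot be replaced by one that is $o(k)$. In Section 5 we show that it does not help to replace homology by cohomology in (2).

We do not decide whether (2) holds when $p$ is odd and $n\geq 3$ is odd.

## 1. NOTATION AND PRELIMINARY LEMMAS

* $p$ is a prime, and $C_p$ is a cyclic group of order $p$.
* For $n=1,3,7$, we regard $S^n$ as the unit sphere in the complex numbers, the quaternions or the octonions. Any two octonions lie in an associative subalgebra, so words in two letters need no brackets.
* The *axes* of $(S^n)^k$ are the $k$ spheres obtained by setting all but one of the coordinates equal to $1$. Their classes form a basis of $H_n$. The effect of a self-map on $H_n$ is therefore given by the degrees of its components on the axes.
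* If $E$ is written additively, it acts on functions on $E$ by $(c\varphi)(x)=\varphi(x+c)$.

The first lemma is the classical fact that conjugation by $x$ is a pseudo-automorphism of the octonions with companion $x^3$; see [6].

**Lemma 1.1.** *For unit octonions $x,u,y$,*
$$x(uy)x^2=(xux^{-1})(xyx^2).$$

**Proof.** We use the Moufang identities $x(uy)x=(xu)(yx)$ and $((zx)w)x=z(xwx)$. By the first, the left-hand side equals $((xu)(yx))x$. Now apply the second with $z=xux^{-1}$ and $w=yx$. ∎

**Lemma 1.2.** *Let $E$ be a finite abelian group. Let $U\subseteq\mathbb R^E$ be an $E$-invariant subspace that contains the constants and is spanned by integer-valued functions, and put $M=U\cap\mathbb Z^E$. Then $U/M$ is a subtorus of $(\mathbb R/\mathbb Z)^E$ with first homology group $M$, and $(M/pM)^E$ has dimension one.*

**Proof.** The group $M$ is a full lattice in $U$, which gives the first claim. Since $\mathbb Z^E/M$ is torsion-free, $M/pM$ embeds in $\mathbb F_p^E$. The invariants of $\mathbb F_p^E$ are the constant functions, and these lie in the image. ∎

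**Lemma 1.3.** *Let $A$ be a finite vector space over $\mathbb F_p$. Suppose that for each non-zero $c\in\mathbb F_p^m$ we are given a subspace $A_c\subseteq A$ of codimension at least $m$. Then some element of $A$ lies in none of the $A_c$.*

**Proof.** There are fewer than $p^m$ subspaces, and each has at most $|A|/p^m$ elements. ∎

**Remark.** We use Lemma 1.3 to choose forms with prescribed non-vanishing properties, much as Ol'shanskii chose alternating forms by counting in [8].

## 2. THE DIMENSIONS 1, 3 AND 7

Throughout this section $p=2$ and $n\in\{1,3,7\}$. Define smooth self-maps of $Y=(S^n)^3$ by
$$\begin{aligned}
\alpha(x,u,y)&=(x^{-1},\,-xux^{-1},\,xyx^2),\\
\beta(x,u,y)&=(-x,\,u^{-1},\,uy),\\
\zeta(x,u,y)&=(x,\,u,\,-y).
\end{aligned}$$
On the first two coordinates, each of $\alpha$ and $\beta$ inverts one sphere and negates the other. This is the pattern familiar from the flat manifold of Hantzsche and Wendt [7]. The third coordinate is there to destroy the invariant homology classes carried by the first two.

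**Proposition 2.1.** *The maps $\alpha,\beta,\zeta$ are commuting involutions. None of $\zeta$, $\alpha$, $\alpha\zeta$, $\beta$, $\beta\zeta$ has a fixed point. The subspace of $H_n(Y;\mathbb F_2)$ fixed by $\alpha$ and $\beta$ has dimension one, and $\zeta$ acts trivially on $H_n(Y;\mathbb F_2)$.*

**Proof.** In each coordinate, the identities $\alpha^2=\beta^2=1$ involve only two letters, and so follow by cancellation. Clearly $\zeta$ is an involution that commutes with $\alpha$ and $\beta$. Next,
$$\begin{aligned}
\alpha\beta(x,u,y)&=\bigl(-x^{-1},\,-xu^{-1}x^{-1},\,-x(uy)x^2\bigr),\\
\beta\alpha(x,u,y)&=\bigl(-x^{-1},\,-xu^{-1}x^{-1},\,-(xux^{-1})(xyx^2)\bigr),
\end{aligned}$$
and these agree by Lemma 1.1.

The map $\zeta$ negates $y$, and the maps $\beta$ and $\beta\zeta$ negate $x$, so none of the three has a fixed point. At a fixed point of $\alpha$ or $\alpha\zeta$ we would have $x=x^{-1}$, and hence $x=\pm1$. The second coordinate would then give $u=-u$, which is impossible.

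Let $e_x,e_u,e_y$ be the mod 2 classes of the axes. The restrictions of $\alpha$ to the three axes are
$$x\mapsto(x^{-1},-1,x^3),\qquad u\mapsto(1,-u,1),\qquad y\mapsto(1,-1,y).$$
The restrictions of $\beta$ are
$$x\mapsto(-x,1,1),\qquad u\mapsto(-1,u^{-1},u),\qquad y\mapsto(-1,1,y).$$
Inversion, negation and cubing all have odd degree. Hence $\alpha$ sends $e_x$ to $e_x+e_y$ and fixes $e_u$ and $e_y$. Similarly $\beta$ sends $e_u$ to $e_u+e_y$ and fixes $e_x$ and $e_y$. The common fixed subspace is therefore spanned by $e_y$. The map $\zeta$ fixes all three classes. ∎

**Theorem 2.2.** *For $n=1,3,7$ there is a smooth free action of $(C_2)^4$ on $X=(S^n)^6$ with $s(X)=2$.*

**Proof.** Let $V=\langle\alpha,\beta\rangle\cong C_2\times C_2$, and let $\theta$ be the automorphism of $V$ with $\theta(\alpha)=\alpha\beta$ and $\theta(\beta)=\beta$. Note that $\theta(\alpha\beta)=\alpha$. Let $E=V\times\langle\zeta\rangle\times\langle\zeta\rangle$ act on $X=Y\times Y$ by
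$$(w,z_1,z_2)\cdot(y_1,y_2)=\bigl(wz_1\,y_1,\ \theta(w)z_2\,y_2\bigr).$$

Consider a non-trivial element $(w,z_1,z_2)$, and apply Proposition 2.1. If $w=\alpha$ or $w=\beta$, the element has no fixed point in the first factor. If $w=\alpha\beta$, it has none in the second factor. If $w=1$, it acts as $\zeta$ on one of the factors. So the action is free.

As an $E$-module, $H_n(X;\mathbb F_2)$ is the direct sum of the $n$th homology groups of the two factors. On each factor $E$ acts through the whole of $\langle\alpha,\beta,\zeta\rangle$, so each summand contributes one to $s(X)$. ∎

**Corollary 2.3.** *Let $p=2$ and $n\geq1$. The inequality $r\le s(X)$ holds for every free action of $(C_2)^r$ on a finite-dimensional CW-complex $X\simeq(S^n)^k$ if and only if $n\ne1,3,7$.*

**Proof.** For $n\neq1,3,7$ this is the theorem of Adem and Benson [2]. For the other values of $n$, use Theorem 2.2. ∎

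**Remarks.** The subgroup $V\times\langle\zeta\rangle\times1$ has the same invariants as $E$, so (2) already fails in rank three. Taking products gives free actions of $(C_2)^{4m}$ on $(S^n)^{6m}$ with $s=2m$. Hence $r-s$ is unbounded in all three dimensions.

For complex numbers and quaternions one could use $xy$ as the last coordinate of $\alpha$. For octonions the resulting map does not commute with $\beta$. The expression $xyx^2$ restores commutativity and still has odd degree in $x$.

## 3. LARGE RANK IN DIMENSIONS 1 AND 3

Now let $p=2$ and $n\in\{1,3\}$, so that $G=S^n$ is a group with central element $-1$. Associativity allows arbitrarily many spheres to share one invariant class.

Fix $N\geq1$. Write points of $(G\times G)^N$ as sequences of pairs $(g_i,h_i)$. Let $(t_1,\dots,t_{N-1})\in G^{N-1}$ act by
$$(g_i,h_i)\longmapsto(t_{i-1}g_it_i^{-1},\ t_{i-1}h_it_i^{-1}),\qquad\text{where }t_0=t_N=1,$$
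and let $Y_N$ be the quotient. Put $P_0=1$ and $P_i=g_1\cdots g_i$. The functions
$$u_i=P_{i-1}h_iP_i^{-1}\quad(1\le i\le N),\qquad y=P_N$$
are constant on orbits. The action is free, and each orbit contains exactly one point with $g_1=\dots=g_{N-1}=1$. At that point $u_i=h_i$ for $i<N$, while $u_N=h_Ng_N^{-1}$ and $y=g_N$. Thus $(u_1,\dots,u_N,y)$ identifies $Y_N$ with $G^{N+1}$.

The wreath product $\{\pm1\}\wr C_2$ acts on each factor $G\times G$, and these actions commute with that of $G^{N-1}$. Let $\sigma_i$ be the involution of $Y_N$ induced by exchanging $g_i$ and $h_i$. Let $\tau_i$ be the involution induced by negating $h_i$. Let $\zeta$ be the involution that negates $y$ and fixes every $u_i$.

**Lemma 3.1.** *The map $\tau_i$ negates $u_i$ and fixes the other coordinates. The map $\sigma_i$ fixes $u_j$ for $j<i$, and acts on the remaining coordinates by*
$$u_i\mapsto u_i^{-1},\qquad u_j\mapsto u_iu_ju_i^{-1}\ \ (j>i),\qquad y\mapsto u_iy.$$
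*All of the $\sigma_i$, the $\tau_i$ and $\zeta$ commute, except that $[\sigma_i,\tau_i]=\zeta$ for each $i$.*

**Proof.** The claim about $\tau_i$ is immediate. Exchanging $g_i$ and $h_i$ leaves $P_j$ unchanged for $j<i$. It replaces $P_i$ by $P_{i-1}h_i=u_iP_i$, and hence replaces $P_j$ by $u_iP_j$ for all $j\ge i$. The formulae for $\sigma_i$ follow. They show in particular that $\zeta$ commutes with every $\sigma_i$ and $\tau_i$.

Maps with different indices commute already on $(G\times G)^N$. The commutator of $\sigma_i$ and $\tau_i$ negates both $g_i$ and $h_i$. This negates $P_j$ for $j\geq i$, so it fixes every $u_j$ and negates $y$. ∎

**Theorem 3.2.** *Let $n=1$ or $3$, and let $r\ge3$. For some $k\le 2r$ there is a smooth free action of $(C_2)^r$ on $X=(S^n)^k$ with $s(X)=2$.*

**Proof.** Let $m\geq1$ and take $N=2m$. For $1\le j\le m$ put
$$\alpha_j=\sigma_{2j-1}\tau_{2j},\qquad \beta_j=\sigma_{2j}\tau_{2j-1}.$$
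By Lemma 3.1 these are involutions, and $[\alpha_j,\beta_j]=\zeta^2=1$. All other pairs among them commute as well. We obtain an action of $V^m\times\langle\zeta\rangle$ on $Y_N$, in which the generators $\alpha,\beta$ of the $j$th copy of $V$ act as $\alpha_j,\beta_j$.

Let $w=(w_1,\dots,w_m)\in V^m$, and suppose that its first non-trivial entry $w_j$ is $\alpha$ or $\beta$. We claim that neither $w$ nor $w\zeta$ has a fixed point. The later entries of $w$, and $\zeta$, do not alter the coordinates $(u,u')=(u_{2j-1},u_{2j})$. So this pair is sent to
$$(u^{-1},-uu'u^{-1})\quad\text{if }w_j=\alpha,\qquad\qquad(-u,u'^{-1})\quad\text{if }w_j=\beta.$$
As in Proposition 2.1, neither of these can equal $(u,u')$. This proves the claim.

Let $E=V^m\times\langle\zeta\rangle\times\langle\zeta\rangle$ act on $X=Y_N\times Y_N$, with $(w,z_1,z_2)$ acting as $wz_1$ on the first factor and as $\theta(w)z_2$ on the second. Here the automorphism $\theta$ of Section 2 is applied to each entry of $w$.

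If $w\ne1$, then $w$ and $\theta(w)$ have their first non-trivial entries in the same position, and at least one of these two entries is $\alpha$ or $\beta$. So the claim applies to one of the factors. If $w=1$, a non-trivial element acts as $\zeta$ on one of the factors. Hence the action is free.

Let $e_1,\dots,e_N,e_y$ be the mod 2 classes of the axes of $Y_N$. By Lemma 3.1, $\sigma_i$ sends $e_i$ to $e_i+e_y$ and fixes the other basis elements, while $\tau_i$ and $\zeta$ act trivially. The invariants of $V^m$ in $H_n(Y_N;\mathbb F_2)$ are therefore spanned by $e_y$, and so $s(X)=2$.

This proves the theorem for $r=2m+2$, with $k=4m+2$. For $r=2m+1$, restrict to the subgroup $V^m\times\langle\zeta\rangle\times 1$. ∎

**Remark.** The construction needs $G$ to be a group. We do not know whether $r$ is bounded in terms of $s$ when $n=7$.

## 4. ACTIONS ON TORI AT EVERY PRIME

Let $p$ be any prime. Write $E=\mathbb F_p^r$ additively, with basis $e_1,\dots,e_r$ and coordinates $x_1,\dots,x_r$. We shall find a free action on a coset of a subtorus of $(\mathbb R/\mathbb Z)^E$.

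Fix a partition of $\{1,\dots,r\}$ into subsets, which we call *blocks*. Let $\mathcal L$ consist of the linear forms $x_i$, together with the forms $x_i-x_j$ for which $i<j$ lie in the same block. Let $U\subseteq\mathbb R^E$ be the span of all functions that factor through some $\ell\in\mathcal L$. Put $M=U\cap\mathbb Z^E$ and $T=U/M$. Lemma 1.2 applies to $U$.

No two forms in $\mathcal L$ are proportional, so distinct forms involve disjoint sets of non-trivial characters of $E$. Each $\varphi\in U$ is therefore uniquely expressible as
$$\varphi=\text{constant}+\sum_{\ell\in\mathcal L}\varphi_\ell\circ\ell, \tag{3}$$
where each $\varphi_\ell:\mathbb F_p\to\mathbb R$ has mean zero. In particular $\dim T=1+(p-1)|\mathcal L|$.

Let $\iota:\mathbb F_p\to\mathbb R/\mathbb Z$ be the homomorphism $t\mapsto t/p$.

**Lemma 4.1.** *Let $Q$ be an $\mathbb F_p$-linear combination of $1$, the $x_i$, and the products $x_ix_j$ with $i\ne j$ in the same block. Then $\iota\circ Q\in T$.*

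**Proof.** Every function $\mathbb F_p\to\mathbb R/\mathbb Z$ lifts to $\mathbb R$. So $T$ contains every $\mathbb R/\mathbb Z$-valued function that factors through a form in $\mathcal L$. This deals with $1$ and the $x_i$.

For odd $p$, define $q(t)=\iota(t^2/2)$. For $p=2$, define $q(0)=0$ and $q(1)=1/4$; this is the simplest non-classical quadratic polynomial in the sense of [9]. In both cases
$$\iota(x_ix_j)=q(x_i)+q(x_j)-q(x_i-x_j),$$
and the right-hand side lies in $T$. ∎

Now choose a coefficient $a_{ijl}\in\mathbb F_p$ for each three-element subset $\{i,j,l\}$ of each block, and put
$$P=\sum a_{ijl}\,x_ix_jx_l,\qquad v=\iota\circ P\in(\mathbb R/\mathbb Z)^E .$$
For $c\in E$, the polynomial $P(x+c)-P(x)$ has the form described in Lemma 4.1. Its coefficient of $x_ix_j$ is
$$b_{ij}(c)=\sum_{l\ne i,j}a_{ijl}\,c_l,$$
where $l$ runs over the block containing $i$ and $j$. It follows that $cv-v\in T$. Hence the coset $X=v+T$ is $E$-invariant.

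**Lemma 4.2.** *Let $c\in E$. Suppose that some block contains $i<j$ with $c_i=c_j$ and $b_{ij}(c)\ne0$. Then $c$ has no fixed point in $X$.*

**Proof.** Define a homomorphism $\chi:(\mathbb R/\mathbb Z)^E\to\mathbb R/\mathbb Z$ by
$$\chi(\varphi)=\varphi(e_i+e_j)-\varphi(e_i)-\varphi(e_j)+\varphi(0).$$
It vanishes on every function that is independent of $x_i$ or of $x_j$. In particular it vanishes on all functions of $\ell$, for each $\ell\in\mathcal L$ other than $x_i-x_j$. Functions of $x_i-x_j$ are fixed by $c$, because $c_i=c_j$. Therefore $\chi(ct-t)=0$ for all $t\in T$.

On the other hand, $\chi(cv-v)=\iota(b_{ij}(c))\ne0$. So $c(v+t)\ne v+t$ for all $t\in T$. ∎

**Lemma 4.3.** *If every block has at least $3p+2$ elements, then the $a_{ijl}$ can be chosen so that every non-zero $c\in E$ satisfies the hypothesis of Lemma 4.2.*

**Proof.** It suffices to treat a single block $B$, of size $m$, and non-zero vectors $c\in\mathbb F_p^B$. Let $A$ be the space of all choices of coefficients for $B$. Let $A_c$ be the subspace on which $b_{ij}(c)=0$ for all pairs with $c_i=c_j$.

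Pick $l\in B$ with $c_l\ne0$, and consider the pairs $\{i,j\}\subseteq B\setminus\{l\}$ with $c_i=c_j$. The corresponding linear forms $b_{ij}(c)$ on $A$ are independent, because the variable $a_{ijl}$ occurs in $b_{ij}(c)$ and in none of the others.

For $t\in\mathbb F_p$, let $m_t$ be the number of $i\in B\setminus\{l\}$ with $c_i=t$. For every integer $u$ we have $\binom u2-(3u-6)=\frac12(u-3)(u-4)\geq0$. The codimension of $A_c$ is therefore at least
$$\sum_{t\in\mathbb F_p}\binom{m_t}2\ \ge\ 3(m-1)-6p\ \ge\ m .$$
Now apply Lemma 1.3. ∎

**Theorem 4.4.** *Let $p$ be a prime and let $r\ge3p+2$. Then $(C_p)^r$ acts freely by isometries on a flat torus $X$ of dimension $k<3p^2r$, with $s(X)=1$.*

**Proof.** Choose blocks whose sizes $m$ satisfy $3p+2\le m<2(3p+2)$, and choose $P$ as in Lemma 4.3. By Lemma 4.2, $E$ acts freely on $X=v+T$. The action is isometric, because $E$ permutes the coordinates of $(\mathbb R/\mathbb Z)^E$.

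The linear part of the action is the action on $T$. Hence $H_1(X;\mathbb F_p)\cong M/pM$ as $E$-modules, and $s(X)=1$ by Lemma 1.2.

Finally, a block of size $m$ contributes $\binom{m+1}2\le(3p+2)m$ forms to $\mathcal L$. So
$$k\le1+(p-1)(3p+2)r<3p^2r .\qquad ∎$$

**Remark.** A $p$-group has a non-zero fixed vector in every non-zero $\mathbb F_p$-module, so $s(X)$ cannot be less than one. In these examples $r>k/3p^2$. Thus, for fixed $p$, any bound of the form $r\le s(X)+f(k)$ must have $f$ growing at least linearly along a sequence of values of $k$, as it does in (1).

## 5. INVARIANTS IN COHOMOLOGY

Permutation modules are self-dual, so in the situation of [2] one may equally well replace $s(X)$ by
$$s^*(X)=\dim_{\mathbb F_p}H^n(X;\mathbb F_p)^E .$$
In general $s$ and $s^*$ differ. We show that the inequality $r\le s^*(X)$ is also false.

Keep the notation of Section 4, and let $T^\vee=\operatorname{Hom}(M,\mathbb R/\mathbb Z)$ be the dual torus, with its natural linear $E$-action. Then $H^1(T^\vee;\mathbb Z)\cong M$. For $i<j$ in the same block and $\varphi\in M$, write $\varphi_{ij}$ for the component in (3) that corresponds to $x_i-x_j$. Define $\lambda_{ij}\in T^\vee$ by
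$$\lambda_{ij}(\varphi)=\varphi_{ij}(1)-\varphi_{ij}(0)\pmod{\mathbb Z}.$$

**Lemma 5.1.** *The point $\lambda_{ij}$ is fixed by $E$, and $p\lambda_{ij}=0$.*

**Proof.** Let $\varphi\in M$, and let $x\in E$ satisfy $x_i-x_j=t$. Every term of (3) other than $\varphi_{ij}(x_i-x_j)$ is independent of $x_i$ or of $x_j$. Hence
$$\varphi(x+e_i+e_j)-\varphi(x+e_i)-\varphi(x+e_j)+\varphi(x)=2\varphi_{ij}(t)-\varphi_{ij}(t+1)-\varphi_{ij}(t-1).$$
The left-hand side is an integer. So the class of $\varphi_{ij}(t+1)-\varphi_{ij}(t)$ modulo $\mathbb Z$ does not depend on $t$. Elements of $E$ act on $\varphi_{ij}$ by translating its argument, which gives the first claim. Summing the differences over $t\in\mathbb F_p$ gives the second. ∎

**Theorem 5.2.** *Let $p$ be a prime and let $r\ge5p$. Then $(C_p)^r$ acts freely by isometries on a flat torus $X$ with $s^*(X)=1$.*

**Proof.** Use a single block. Choose linear forms $f_{ij}:E\to\mathbb F_p$ for $i<j$, and define
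$$c*\xi=c\xi+\sum_{i<j}f_{ij}(c)\,\lambda_{ij}\qquad(c\in E,\ \xi\in T^\vee).$$
By Lemma 5.1 this is an action. Let $X$ be $T^\vee$ with this action, which is isometric for any flat metric preserved by the linear action. Translations act trivially on cohomology, so $s^*(X)=\dim(M/pM)^E=1$ by Lemma 1.2. It remains to choose the $f_{ij}$ so that the action is free.

For $t\in\mathbb F_p$, let $[t]\in\{0,\dots,p-1\}$ be its representative. For $i<j<l$, the function
$$\kappa_{ijl}=\frac{[x_i-x_j]+[x_j-x_l]-[x_i-x_l]}{p}$$
is integer-valued, and so lies in $M$. The points $\lambda_{ij}$, $\lambda_{jl}$ and $\lambda_{il}$ take the values $1/p$, $1/p$ and $-1/p$ on it, and all the other $\lambda$'s vanish on it.

If $c_i=c_j=c_l$, then $c$ fixes $\kappa_{ijl}$. Suppose that $c*\xi=\xi$ for some $\xi$. Evaluating this equation on $\kappa_{ijl}$, we find that
$$f_{ij}(c)+f_{jl}(c)-f_{il}(c)=0\quad\text{whenever }i<j<l\text{ and }c_i=c_j=c_l. \tag{4}$$

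Let $A$ be the space of all families $(f_{ij})$, and for $c\neq0$ let $A_c$ be the subspace defined by (4). The values $f_{ij}(c)$ are independent linear forms on $A$. Consider a non-empty level set of the function $i\mapsto c_i$, of size $u$. Taking $i$ to be its least element gives $\binom{u-1}2$ of the equations (4). The equations obtained in this way from all level sets are independent, since each involves its own $f_{jl}(c)$.

We have $\binom{u-1}2-(2u-5)=\frac12(u-3)(u-4)\geq0$, and there are at most $p$ level sets. So $A_c$ has codimension at least $2r-5p\ge r$. By Lemma 1.3, some family lies in none of the $A_c$, and for this family the action is free. ∎

**Remark.** The actions of Theorem 2.2 have $s^*=4=r$, so they do not contradict the cohomological form of (2). Whether that form holds for $p=2$ and $n=3,7$ remains open.
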